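# A short proof of the orbital stability of chains of dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthoumieu proved that an ordered, well-separated chain of transonic dark solitons of a general one-dimensional defocusing Schrödinger equation is orbitally stable, with a bound linear in the initial error. We give a short, complete proof whose only outside input is the local Cauchy theory. It rests on two observations. A soliton minimises its action among all states with the same amplitude. A state near a chain can be cut, at negligible cost, into states near single solitons. The proof needs no spectral theory, no modulation of the speeds, no derivative of the profile with respect to the speed, and no expansion around a sum of solitons.

## 1. Introduction

### 1.1 Setting and theorem

Let $f\in C^3([0,\infty))$ satisfy $f(1)=0$ and $f'(1)<0$. Put $c_s=\sqrt{-2f'(1)}$ and $F(\rho)=\int_\rho^1 f$, and assume
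$$F(\rho)\ge \tfrac{c_s^2}{4}(1-\rho)^2\qquad(\rho\ge0).\tag{H1}$$
For $\Psi=\sqrt{1-\eta}\,e^{i\varphi}$ and $v=-\varphi_x$, the equation $i\Psi_t+\Psi_{xx}+\Psi f(|\Psi|^2)=0$ becomes
$$\eta_t=-A_x,\qquad v_t=-B_x,\tag{1}$$
where
$$A=2(1-\eta)v,\qquad B=f(1-\eta)-v^2-\frac{\eta_{xx}}{2(1-\eta)}-\frac{\eta_x^2}{4(1-\eta)^2}.$$

Let $X=H^1(\mathbb R)\times L^2(\mathbb R)$ and $\mathcal N=\{Q=(\eta,v)\in X:\sup\eta<1\}$. For $I\subset\mathbb R$, write $\|Q\|_I^2=\int_I(\eta^2+\eta_x^2+v^2)$, and let $\|Q\|=\|Q\|_{\mathbb R}$. The energy and momentum are
$$E(Q)=\int e,\quad e=\frac{\eta_x^2}{8(1-\eta)}+\frac{(1-\eta)v^2}{2}+\frac{F(1-\eta)}2,\qquad p(Q)=\frac12\int\eta v .$$
Both are $C^2$ on $\mathcal N$, since $H^1\subset L^\infty$ and $F(1)=F'(1)=0$.

We use one result without proof. It is also the starting point of [B].

**Cauchy theory** (Gallo [G], in the form quoted in [B, Theorem 1.1]). *Each $Q_0\in\mathcal N$ gives a unique maximal solution $Q\in C([0,T_{\max}),\mathcal N)$ of (1). It conserves $E$ and $p$, and depends continuously on $Q_0$, uniformly on compact subintervals of $[0,T_{\max})$. If $T_{\max}<\infty$, then $\sup_x\eta(t,x)\to1$ as $t\to T_{\max}$. If $Q_0\in H^2\times H^1$, then $Q$ is continuous with values in $H^2\times H^1$.*

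A *soliton* of speed $c$, where $0<|c|<c_s$, is a nonzero travelling-wave profile in $\mathcal N$, that is, a nonzero solution of $A=c\eta$, $B=cv$. Section 2 shows that a soliton is unique up to translation, and that the speeds for which one exists form an open set. Let $Q_c=(\eta_c,v_c)$ be the even soliton, and let $P(c)=p(Q_c)$. Call $c$ **admissible** if $Q_c$ exists and $P'(c)<0$.

**Theorem.** *(i) There is $c_0\in(0,c_s)$ such that every $c\in(c_0,c_s)$ is admissible.*

*(ii) Let $c_1<\dots<c_N$ be admissible, and put*
$$R_a=\sum_{k=1}^N Q_{c_k}(\cdot-a_k)\quad(a\in\mathbb R^N),\qquad \tau=\tfrac16\min_k\sqrt{c_s^2-c_k^2}.$$
*There are $\alpha_*,L_*,A_*>0$ with the following property. Suppose that $Q_0\in\mathcal N$ and $a^0\in\mathbb R^N$ satisfy*
$$\alpha:=\|Q_0-R_{a^0}\|\le\alpha_*,\qquad a^0_{k+1}-a^0_k\ge L\quad(1\le k<N),$$
*with $L\ge L_*$. Then $T_{\max}=\infty$, and there is $a\in C^1([0,\infty),\mathbb R^N)$ such that, for all $t\ge0$,*
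$$\|Q(t)-R_{a(t)}\|+\sum_k|a_k'(t)-c_k|\le A_*\big(\alpha+e^{-\tau L}\big).$$

This contains the main theorem of Berthoumieu [B, Theorem 1.5]. The speeds there lie in an interval $(c_0,c_s)$ on which $P'<0$, so they are admissible. That theorem asserts the same bound on $\|Q-R_a\|$, and on $|a'-\mathfrak c|+|\mathfrak c'|$ for some $C^1$ function $\mathfrak c(t)$. We can take $\mathfrak c(t)\equiv(c_1,\dots,c_N)$. We do not need to assume the further hypotheses (H2) and (H3) of [B].

### 1.2 Previous results

The condition $P'(c)<0$ is the classical stability criterion for one dark soliton. See Barashenkov [Ba], Lin [L] and Chiron [C2], and Grillakis, Shatah and Strauss [GSS] for the general theory. The profiles and their transonic limit are studied in [C1].

Béthuel, Gravejat and Smets [BGS] proved the stability of chains for the Gross–Pitaevskii equation, $f(\rho)=1-\rho$. They adapted the method of Martel, Merle and Tsai [MMT1, MMT2] and found the monotonicity formula for the momentum. Berthoumieu [B] extended their proof to general $f$ and speeds near $c_s$, referring to [BGS] for several steps. I know of no other proof of his theorem. A recent account of the subject is in [HM, §1.1].

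### 1.3 What is new

The contribution is the proof. We keep the localised action and the momentum monotonicity of [BGS, B], and replace the other steps as follows.

| In [B], following [BGS] | Here |
|---|---|
| Smoothness of $c\mapsto Q_c$ in Sobolev spaces, and decay of its $c$-derivatives | Not needed: only scalar functions of $c$ are differentiated |
| Spectral analysis of the Hessian | The inequality $x^2+y^2\ge2xy$, at the speed determined by the amplitude (§3) |
| Expansions around a sum of solitons, interaction estimates, localised Hessians | A cut at $2N$ points, then the nonlinear one-soliton inequality (§4) |
| Modulation of speeds and positions through a $2N\times2N$ system | $N$ uncoupled scalar ODEs that use only $\eta_t=-A_x$ (§5) |

As a by-product, the speeds need not be transonic or positive. Such an extension was anticipated in [BGS].

Several devices are borrowed.

- Lemma 1 is an instance of the Bogomolny or Modica–Mortola trick [Bo, MM].
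- The maximum of the solution is also the key parameter in Constantin and Strauss's work on peakons [CS].
- The penalised functional in Proposition 2 comes from [Ba] and [C2, Theorem 3]. Its coercivity is known through the spectral theory of [GSS]; we prove it directly.
- Widening cut-offs appear in [MMT2], and the summation by parts in §5 appears in [MMT1, BGS].

## 2. The solitons

For $s\le1$, define
$$w(s)=\frac{4(1-s)F(1-s)}{s^2}=-4(1-s)\int_0^1(1-u)f'(1-us)\,du .$$
Then $w\in C^2$, $w(0)=c_s^2$ and $w(1)=0$. By (H1), $w(s)\ge c_s^2(1-s)$, with equality at $s=0$. Hence $w'(0)=-c_s^2<0$.

Put $W_c(s)=s^2(w(s)-c^2)$ and $V_c(s)=\dfrac{cs}{2(1-s)}$. Completing the square in $v$ gives
$$e-\frac c2\eta v=\frac{\eta_x^2+W_c(\eta)}{8(1-\eta)}+\frac{1-\eta}{2}\big(v-V_c(\eta)\big)^2.\tag{2}$$

**Profiles.** Since $(B,A)=2\nabla E$, solitons are the nonzero critical points of $E-cp$. By (2), this means that $v=V_c(\eta)$ and that $\eta$ solves the Euler–Lagrange equation of the first term on the right. That equation has the first integral $(\eta'^2-W_c(\eta))/(1-\eta)$, which is integrable and therefore zero. So the profile equations are
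$$v=V_c(\eta),\qquad \eta'^2=W_c(\eta),\qquad \eta''=\tfrac12W_c'(\eta).\tag{3}$$

Let $m_c$ be the first zero of $w-c^2$ in $(0,1)$. Then $W_c>0$ on $(-\infty,m_c)\setminus\{0\}$. A soliton has a nonzero extreme value of $\eta$, and this value is a zero of $W_c$. So $\eta$ reaches $m_c$, and after a translation $\eta(0)=m_c$ and $\eta'(0)=0$. These data determine $\eta$.

If $w'(m_c)=0$, this solution is constant and there is no soliton. If $w'(m_c)<0$, it is even and decreases strictly to $0$ on $(0,\infty)$, where $\eta'=-\eta\sqrt{w(\eta)-c^2}$. Thus $Q_c$ exists exactly when $w'(m_c)<0$. Since $\eta_c'/\eta_c\to-\sqrt{c_s^2-c^2}$ at $+\infty$, (3) gives
$$|Q_c(x)|+|Q_c'(x)|+|\eta_c''(x)|\le C_\nu e^{-\nu|x|}\qquad\text{for every }\nu<\sqrt{c_s^2-c^2}.\tag{4}$$
In particular $Q_c'\in X$.

Suppose $Q_c$ exists. Apply the implicit function theorem to $w(m)=b^2$, and recall that $c\ne0$. It shows that $Q_b$ exists for $b$ near $c$, and that $b\mapsto m_b$ is a $C^1$ diffeomorphism between neighbourhoods of $c$ and $m_c$.

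**Momentum and action.** The substitution $s=\eta_c(x)$ gives the first formula below. The second is a definition.
$$P(c)=\frac c2\int_0^{m_c}\frac{s\,ds}{(1-s)\sqrt{w(s)-c^2}},\qquad d(c):=\frac12\int_0^{m_c}\frac{s\sqrt{w(s)-c^2}}{1-s}\,ds .$$
For $b$ near $c$, we can write $d(b)$ with a fixed upper limit slightly above $m_c$ and with $\sqrt{(w(s)-b^2)_+}$ in the integrand. This square root is absolutely continuous in $b$, and its derivative has constant sign. Tonelli's theorem therefore gives
$$d(b)-d(c)=-\int_c^bP.\tag{5}$$

**Proof of part (i).** Since $w'(0)<0$, the speeds just below $c_s$ are $c=\sqrt{w(m)}$ with $m=m_c>0$ small. For these speeds $w'(m)<0$, so $Q_c$ exists and $dc/dm<0$. Write
$$w(mu)-w(m)=m(1-u)\,g(m,u),\qquad g(m,u)=-\int_0^1w'\big(m(u+r(1-u))\big)\,dr .$$
The function $g$ is $C^1$, and $g(0,u)=c_s^2$. Substituting $s=mu$ gives
$$P=m^{3/2}\,\Pi(m),\qquad \Pi(m)=\frac{\sqrt{w(m)}}2\int_0^1\frac{u\,du}{(1-mu)\sqrt{(1-u)\,g(m,u)}} .$$
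Near $m=0$, the function $\Pi$ is positive and $C^1$. So $dP/dm=m^{1/2}(\frac32\Pi+m\Pi')>0$ for small $m>0$, and hence $P'(c)<0$. ∎

## 3. One soliton

Put $S_c(Q)=E(Q)-cp(Q)-d(c)$.

**Lemma 1.** *Suppose $Q_b$ exists. If $Q\in\mathcal N$ and $\max\eta=m_b$, then $S_b(Q)\ge0$. Moreover $S_b(Q_b)=0$.*

*Proof.* We have $W_b(\eta)\ge0$ everywhere, and $\eta$ goes from $0$ to $m_b$ and back to $0$. By (2),
$$E(Q)-bp(Q)\ge\int\frac{|\eta_x|\sqrt{W_b(\eta)}}{4(1-\eta)}\,dx\ge2\int_0^{m_b}\frac{\sqrt{W_b(s)}}{4(1-s)}\,ds=d(b).$$
For $Q_b$, both inequalities are equalities, by (3) and the monotonicity of $\eta_b$ on each half-line. ∎

Since $Q_c$ is a critical point of $S_c$ and $S_c(Q_c)=0$, we have
$$|S_c(Q)|\le C\|Q-Q_c\|^2\qquad\text{for $Q$ near }Q_c.\tag{6}$$

Fix an odd function $\psi\in C_c^\infty(-1,1)$ that is nonnegative on $(0,1)$ and not identically zero. Every soliton satisfies
$$\int\eta_c\psi=0,\qquad \beta_c:=\int\eta_c\psi'=-\int\eta_c'\psi>0 .$$

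**Proposition 2.** *Let $c$ be admissible. There are $M,\kappa>0$ such that every $Q$ close enough to $Q_c$ with $\int\eta\psi=0$ satisfies*
$$\Lambda(Q):=S_c(Q)+M\big(p(Q)-P(c)\big)^2\ge\kappa\|Q-Q_c\|^2 .$$

*Proof.* **Step 1: the amplitude chooses the speed.** By (5) and $P'(c)<0$, there is $\mu>0$ such that, for $b$ near $c$,
$$d(b)-d(c)+(b-c)P(c)\ge2\mu(b-c)^2 .$$
Given any $Q$ near $Q_c$, choose $b$ near $c$ with $m_b=\max\eta$. By Lemma 1,
$$\begin{aligned}S_c(Q)&=S_b(Q)+d(b)-d(c)+(b-c)p(Q)\\&\ge2\mu(b-c)^2+(b-c)\big(p(Q)-P(c)\big)\\&\ge\mu(b-c)^2-\tfrac1{4\mu}\big(p(Q)-P(c)\big)^2 .\end{aligned}$$
Take $M=1+\frac1{4\mu}$. Since $|m_b-m_c|\le C|b-c|$, there is $\mu'>0$ such that, for all $Q$ near $Q_c$,
$$\Lambda(Q)\ge\mu'(\max\eta-m_c)^2+\big(p(Q)-P(c)\big)^2.\tag{7}$$

**Step 2: the Hessian is nonnegative and vanishes only along $Q_c'$.** Let $H=S_c''(Q_c)$ and $\lambda=p'(Q_c)$. The functional $\Lambda$ and its derivative vanish at $Q_c$. Its Hessian there is the quadratic form
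$$\mathcal B(\varepsilon)=H(\varepsilon,\varepsilon)+2M\lambda(\varepsilon)^2,\qquad\varepsilon=(h,z)\in X .$$
Apply (7) to $Q_c+t\varepsilon$, with the sign of $t$ chosen so that $th(0)\ge0$. Then $\max(\eta_c+th)-m_c\ge th(0)\ge0$. Dividing by $t^2$ and letting $t\to0$ gives
$$\tfrac12\mathcal B(\varepsilon)\ge\mu'h(0)^2+\lambda(\varepsilon)^2.\tag{8}$$

Differentiating (2) twice and integrating the term in $hh'$ by parts, we find
$$H(\varepsilon,\varepsilon)=\int\Big(\frac{h'^2}{4(1-\eta_c)}+qh^2+(1-\eta_c)\big(z-V_c'(\eta_c)h\big)^2\Big),\tag{9}$$
where
$$q=\Big(\frac{W_c(s)}{8(1-s)}\Big)''\Big|_{s=\eta_c}-\frac{\eta_c'^2}{4(1-\eta_c)^3}-\frac{\eta_c''}{4(1-\eta_c)^2}.$$
We use only that $q$ is continuous and tends to $q_\infty=(c_s^2-c^2)/4>0$ at infinity.

Suppose $\mathcal B(\varepsilon)=0$. By (8), $h(0)=0$ and $\lambda(\varepsilon)=0$. Also $\varepsilon$ minimises $\mathcal B$, so $H(\varepsilon,\cdot)=0$. By (9), this means
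$$z=V_c'(\eta_c)h,\qquad\Big(\frac{h'}{4(1-\eta_c)}\Big)'=qh .$$
The solutions of this linear system with $h(0)=0$ form a one-dimensional space. It contains $Q_c'$, because every translate of $Q_c$ is a critical point of $S_c$ and $\eta_c'(0)=0$. Hence $\varepsilon\in\mathbb RQ_c'$.

Since $\beta_c\neq0$, it follows that $\mathcal B>0$ on $Y\setminus\{0\}$, where $Y=\{(h,z)\in X:\int h\psi=0\}$.

**Step 3: coercivity.** Let $\mathcal B_0$ be the form (9) with $q_\infty$ in place of $q$. It is equivalent to $\|\cdot\|^2$. The difference
$$(\mathcal B-\mathcal B_0)(\varepsilon)=\int(q-q_\infty)h^2+2M\lambda(\varepsilon)^2$$
is weakly sequentially continuous, by Rellich's theorem.

If $\mathcal B$ were not coercive on $Y$, there would be $\varepsilon_n\in Y$ with $\mathcal B_0(\varepsilon_n)=1$, $\mathcal B(\varepsilon_n)\to0$ and $\varepsilon_n\rightharpoonup\varepsilon\in Y$. Then $(\mathcal B-\mathcal B_0)(\varepsilon)=-1$ and $\mathcal B_0(\varepsilon)\le1$. So $\varepsilon\ne0$ and $\mathcal B(\varepsilon)\le0$, contradicting Step 2.

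Thus $\mathcal B$ is coercive on $Y$. Since $Q-Q_c\in Y$, Taylor's formula proves the proposition. ∎

## 4. Cutting a chain into solitons

Fix admissible speeds $c_1<\dots<c_N$, and let $M$ be the largest of the corresponding constants in Proposition 2. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. From now on, the positive constants $C$ and $\kappa$, and those in $O(\cdot)$, depend only on $f$, the speeds, $\psi$ and $\chi$.

Let $Q\in\mathcal N$ and $L>0$, and let $a\in\mathbb R^N$ have gaps $\ell_k:=a_{k+1}-a_k\ge3L/4$. Put
$$D=\|Q-R_a\|+e^{-\tau L},\qquad\Omega=\{x:|x-a_k|\ge L/5\text{ for all }k\}.$$
Note that small $D$ forces large $L$. By (4) with $\nu=5\tau$, each $Q_{c_k}$ is $O(e^{-\tau L})$ on $\{|x|\ge L/5\}$, both uniformly and in norm. Therefore
$$\begin{gathered}\|Q\|_\Omega+\sup_\Omega|\eta|\le CD,\qquad\|Q-Q_{c_k}(\cdot-a_k)\|_{\{|x-a_k|\le L/4\}}\le CD,\\ \sup\eta\le\max_km_{c_k}+CD.\end{gathered}\tag{10}$$

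Set $\chi_0=1$, $\chi_N=0$, and
$$\chi_k(x)=\chi\Big(\frac{x-a_k}{\ell_k}\Big)\qquad(1\le k<N).$$
The functions $\phi_k=\chi_{k-1}-\chi_k$, for $1\le k\le N$, are nonnegative and sum to $1$. Moreover $\phi_k=1$ where $|x-a_k|\le L/4$. Define
$$p_k=\frac12\int\phi_k\eta v,\qquad\Delta_k=p_k-P(c_k),\qquad G=E(Q)-\sum_k\big(c_kp_k+d(c_k)\big),$$
and write $|\Delta|^2=\sum_k\Delta_k^2$.

**Proposition 3.** *Suppose that $D$ is small enough and that*
$$\int\eta(x)\,\psi(x-a_k)\,dx=0\qquad(1\le k\le N).\tag{11}$$
*Then $|\Delta|\le CD$, $|G|\le CD^2$, and*
$$\kappa D^2\le G+M|\Delta|^2+Ce^{-2\tau L}.$$

*Proof.* Each of the two intervals $\{L/5\le\pm(x-a_k)\le L/4\}$ lies in $\Omega$ and has length $L/20$. By (10), it contains a point $x_k^\pm$ with
$$\eta(x_k^\pm)^2\le CD^2/L .$$
Let $I_k=[x_k^-,x_k^+]$ and $Z=\mathbb R\setminus\bigcup_kI_k\subset\Omega$. Define $U_k\in\mathcal N$ by
$$U_k=Q\ \text{ on }I_k,\qquad U_k(x)=\big(\eta(x_k^\pm)\,e^{-|x-x_k^\pm|},\,0\big)\ \text{ for }\pm(x-x_k^\pm)>0 .$$
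The two added tails have zero momentum. Their energy and squared norm are $O(D^2/L)$.

Let $r_k=\|U_k-Q_{c_k}(\cdot-a_k)\|$. By (10) and the decay of the solitons,
$$r_k\le CD,\qquad D\le\sum_kr_k+\|Q\|_Z+Ce^{-\tau L}.\tag{12}$$
Now split each integral over $I_1,\dots,I_N$ and $Z$. With $\bar c(x)=\sum_kc_k\phi_k(x)$, this gives
$$\begin{aligned}\Delta_k&=p(U_k)-P(c_k)+O(D^2),\\ G&=\sum_kS_{c_k}(U_k)+\int_Z\Big(e-\frac{\bar c}2\eta v\Big)+O(D^2/L).\end{aligned}\tag{13}$$
By (6), (10) and (12), it follows that $|\Delta|\le CD$ and $|G|\le CD^2$.

On $Z$ we have $|\eta|\le CD$, so
$$e\ge(1-CD)\Big(\frac{\eta_x^2}8+\frac{v^2}2+\frac{c_s^2\eta^2}8\Big),\qquad\Big|\frac{\bar c}2\eta v\Big|\le\frac{\max_k|c_k|}{c_s}\Big(\frac{v^2}2+\frac{c_s^2\eta^2}8\Big).$$
Since $\max_k|c_k|<c_s$, the integral over $Z$ in (13) is at least $\kappa\|Q\|_Z^2$.

The support of $\psi(\cdot-a_k)$ lies in $I_k$. So, by (11) and (12), Proposition 2 applies to each $U_k(\cdot+a_k)$. Also $\Delta_k^2=(p(U_k)-P(c_k))^2+O(D^3)$. Hence (13) yields
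$$G+M|\Delta|^2\ge\kappa\Big(\sum_kr_k^2+\|Q\|_Z^2\Big)-C\Big(D+\frac1L\Big)D^2 .$$
Apply the second inequality in (12) and absorb the last term. ∎

## 5. Proof of the stability theorem

We need the local conservation law for momentum from [BGS, B], and we include its derivation. Put
$$J=(1-2\eta)v^2+\eta f(1-\eta)-F(1-\eta)+\frac{(3-2\eta)\eta_x^2}{4(1-\eta)^2},\qquad\Gamma=\tfrac12\big(\eta+\log(1-\eta)\big).$$

**Lemma 4.** *Let $Q$ solve (1), and let $t<T_{\max}$. Suppose that $\zeta,\zeta_t,\zeta_x,\zeta_{xx},\zeta_{xxx}$ are continuous and bounded on $[0,t]\times\mathbb R$. Then*
$$\Big[\int\zeta\eta v\,dx\Big]_0^t=\int_0^t\!\!\int\big(\zeta_t\,\eta v+\zeta_xJ+\zeta_{xxx}\Gamma\big).$$

*Proof.* First take $Q_0\in H^2\times H^1$. Then $Q$ is continuous in $H^2\times H^1$ and $C^1$ in $L^2\times H^{-1}$. So, in distributions,
$$(\eta v)_t=-(Av+B\eta)_x+Av_x+B\eta_x .$$
Direct differentiation gives
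$$Av_x+B\eta_x=\Big((1-\eta)v^2+F(1-\eta)-\frac{\eta_x^2}{4(1-\eta)}\Big)_x,\qquad\Gamma_{xx}=-\frac{\eta\eta_{xx}}{2(1-\eta)}-\frac{\eta_x^2}{2(1-\eta)^2}.$$
Hence $(\eta v)_t+J_x+\Gamma_{xxx}=0$, and testing against $\zeta$ gives the identity. The maps $Q\mapsto\eta v,\ J,\ \Gamma$ are continuous from $\mathcal N$ to $L^1$. The general case follows by density and continuous dependence. ∎

**Proof of part (ii).** Put $K=\alpha+e^{-\tau L}$ and $\gamma=\min_k(c_{k+1}-c_k)$, with $\gamma=1$ if $N=1$. We first fix a small $\delta>0$. We then choose $\alpha_*$ and $L_*$ so that $K$ is much smaller than $\delta$. No constant $C$ below depends on these choices.

**Step 1: the centres.** By (10) applied to $(Q_0,a^0)$, for $|y|\le1$ we have
$$\int\eta(0,x)\,\psi(x-a_k^0-y)\,dx=-\beta_{c_k}y+O(y^2+K).$$
By the intermediate value theorem, this vanishes at some $y_k=O(K)$. Set $a_k(0)=a_k^0+y_k$. Then (11) holds at $t=0$ and $\ell_k(0)\ge L-1$. Since $Q_{c_k}'\in X$, we also have $D(0)\le CK$.

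Let $a_k(t)$ solve the scalar equation
$$a_k'=\frac{\int A(t,x)\,\psi'(x-a_k)\,dx}{\int\eta(t,x)\,\psi'(x-a_k)\,dx}.\tag{14}$$
Where the denominator is nonzero, the right side is continuous in $(t,a_k)$ and locally Lipschitz in $a_k$. Since $\eta_t=-A_x$, equation (14) says that $\frac d{dt}\int\eta\,\psi(x-a_k)\,dx=0$. So (11) persists.

Suppose that $D\le\delta$ and all $\ell_k\ge3L/4$. By (10), the denominator in (14) is $\beta_{c_k}+O(D)$, which is positive. The numerator is $c_k\beta_{c_k}+O(D)$, because $A=c_k\eta$ for the soliton $Q_{c_k}$.

Let $[0,T)\subset[0,T_{\max})$ be the maximal interval on which $a(t)$ exists, $D(t)<\delta$, and all $\ell_k(t)>3L/4$. Then $T>0$, and on $[0,T)$ we have
$$|a_k'-c_k|\le CD,\qquad\text{and hence}\qquad\ell_k(t)\ge L-1+\gamma t/2.\tag{15}$$

**Step 2: momentum moves to the right.** For $t<T$, the momentum transferred across the $k$-th gap is
$$\theta_k(t)=\Big[\frac12\int\chi_k\,\eta v\,dx\Big]_0^t .$$
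We have $\theta_N=0$, and $\theta_0=0$ by conservation of $p$.

Let $1\le k<N$ and $y=(x-a_k)/\ell_k$. Then
$$\partial_t\chi_k=-\sigma\,\partial_x\chi_k,\qquad\sigma=(1-y)a_k'+y\,a_{k+1}' .$$
The derivatives of $\chi_k$ are supported in $\{\frac13\le y\le\frac23\}\subset\Omega$. On this set $|\eta|\le C\delta$ and $|\sigma|\le\max_j|c_j|+C\delta$. Since $\eta f(1-\eta)-F(1-\eta)=\frac{c_s^2}4\eta^2+O(|\eta|^3)$, for small $\delta$ we get there
$$J\ge(1-C\delta)\Big(v^2+\frac{c_s^2}4\eta^2\Big)\ge(1-C\delta)\,c_s|\eta v|\ge\sigma\eta v .$$

Apply Lemma 4 with $\zeta=\chi_k$. The first two terms add up to $(J-\sigma\eta v)\,\partial_x\chi_k\ge0$. The spatial integral of the third is at most $C\ell_k^{-3}\|Q\|_\Omega^2$ in absolute value. By (10) and (15),
$$\theta_k(t)\ge-C\int_0^t\frac{D(s)^2\,ds}{(L-1+\gamma s/2)^3}\ge-\omega,\qquad\omega:=\frac C{L^2}\sup_{[0,T)}D^2.\tag{16}$$

**Step 3: the transfer costs energy.** By definition,
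$$\Delta_k(t)-\Delta_k(0)=\theta_{k-1}-\theta_k .$$
Conservation of $E$ and summation by parts give
$$G(t)-G(0)=-\sum_{k=1}^{N-1}(c_{k+1}-c_k)\,\theta_k .$$
Put $\Theta=\sum_k|\theta_k|$. By (16), $\theta_k\ge|\theta_k|-2\omega$. Therefore
$$G(t)+\gamma\Theta\le G(0)+C\omega .$$

Next, $|\Delta(t)-\Delta(0)|$ is at most $2\Theta$. By Proposition 3, it is also at most $C\delta$. For small $\delta$, it follows that
$$M|\Delta(t)|^2\le2M|\Delta(0)|^2+C\delta\,\Theta\le2M|\Delta(0)|^2+\gamma\Theta .$$
Adding the last two displays eliminates $\Theta$:
$$G(t)+M|\Delta(t)|^2\le G(0)+2M|\Delta(0)|^2+C\omega .$$
Proposition 3, applied at times $t$ and $0$, now gives
$$D(t)^2\le CK^2+\frac C{L^2}\sup_{[0,T)}D^2 .$$
Take the supremum over $t<T$, which is finite because $D<\delta$. Since $L$ is large, we obtain
$$D(t)\le CK\le\delta/2\qquad(0\le t<T).\tag{17}$$

**Step 4: continuation.** Suppose $T<\infty$. By (10), $\sup\eta$ stays bounded away from $1$ on $[0,T)$, so $T<T_{\max}$. By (15), $a(t)$ has a limit as $t\to T$. At time $T$ we then have $D\le\delta/2$ and $\ell_k\ge L-1>3L/4$, and the denominators in (14) are positive. So $a$ extends past $T$ with the strict inequalities that define $T$ still valid. This contradicts maximality.

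Hence $T=T_{\max}=\infty$. Estimates (15) and (17) are the conclusion of the theorem. ∎
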